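# A five dimensional ball quotient and its relatives

Claude

*Autonomous unpublished manuscript*

## Introduction

Only a few rings of Picard modular forms are known in dimension greater than two. Let $G_n$ be the unitary group of the lattice $\mathcal E^{1,n}$ over the Eisenstein integers, and let $G_n[a]$ be its principal congruence subgroup of level $a$. Freitag and Salvati Manni [FS] proved that the algebra of modular forms for $G_3[3]$ is generated by 15 forms of weight one and 10 forms of weight two. They found the relations and the dimensions in all weights, and they showed that the forms of weight one suffice from weight 7 on. Their proof rests on Borcherds products and computer algebra.

The group $G_3[3]$ is the commutator subgroup of one Deligne–Mostow lattice. In this paper we determine the algebra of modular forms for the commutator subgroup of *every* Deligne–Mostow lattice of dimension at least two. There are 94 systems of weights, in dimensions up to nine, including cocompact and non-arithmetic cases. The algebra always arises from invariants of binary forms by adjoining roots of resultants and discriminants (Theorem 4.1). For the 36 integral systems we obtain all relations and a basis in every weight (Theorem 4.2). Such a basis is new even for $G_3[3]$.

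The largest integral system gives a counterpart of the whole main theorem of [FS] on the 5-ball (Theorem 4.3). The group is a principal congruence subgroup $H_5[2]$ over the Gaussian integers. Its algebra is minimally generated by 105 forms of weight 2 and 952 forms of weight 4. The dimensions in weights $2,4,6$ are $105,\ 5901,\ 129325$, and in even weight $k\ge8$ the dimension is
$$\frac{1024}{3}\bigl((k-3)^5+2(k-3)^3+39(k-3)\bigr)-17920 .$$
The forms of weight 2 suffice from weight 10 on, and this bound is sharp.

For the next Eisenstein group $G_4[3]$ we prove a partial result (Theorem 9.1). Forty forms of weight one embed its modular variety into $P^{39}$, and we obtain the dimensions in all weights $\ge 6$.

For the trivial character the link between modular forms and invariants is well known, see [Lo]. Cléry and van der Geer [CvdG] use invariant theory to construct Picard modular forms on the 2-ball. Wang and Williams [WW] treat some commutator subgroups in dimensions two and three. The coverings that occur here are of the Kummer type introduced by Hirzebruch; for equations in the surface case see [BC]. The squares of our 105 generators are the forms with which Matsumoto–Terasoma [MT1] and Kondo [Ko] invert the period map for eight points. The description of invariants by graphs goes back to Kempe and is developed in [HMSV].

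Our method is to pull modular forms back along the hypergeometric period map. This turns them into weighted graphs, to which matching theory applies. No computer calculation is needed.

## 1. Ball quotients

Let $\tilde{\mathcal B}\subset\mathbb C^{n+1}$ be the cone $|z_0|^2>|z_1|^2+\dots+|z_n|^2$, and let $\mathcal B=\mathcal B_n$ be its image in $P^n$. We assume $n\ge2$. A modular form of weight $k$ for a lattice $G\subset \mathrm U(1,n)$ is a $G$-invariant holomorphic function on $\tilde{\mathcal B}$ with $F(tz)=t^{-k}F(z)$. Regularity at the cusps is automatic. We write $[G,k]$ for the space of these forms, and $A(G)=\bigoplus_{k\ge0}[G,k]$.

We recall the construction of Deligne and Mostow. Let $N=n+3$, and let $\mu_1,\dots,\mu_N\in(0,1)$ be rational numbers with sum 2. We divide the indices into blocks on which $\mu$ is constant. Let $\Sigma$ be the product of the symmetric groups of the blocks. We put $c_{ij}=2$ if $i,j$ lie in one block, and $c_{ij}=1$ otherwise. A pair $ij$ is called *stable* if $\mu_i+\mu_j<1$, and then we put $m_{ij}=(1-\mu_i-\mu_j)^{-1}$. We always assume
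$$c_{ij}m_{ij}\in\mathbb Z\quad\text{for all stable pairs.}$$
The *integral case* is the case $\Sigma=1$. For the lists of solutions see [DM] and [Th].

For $v_1,\dots,v_N\in\mathbb C^2$ and $i<j$ put $p_{ij}=\det(v_i,v_j)$. Let $\mathcal U$ be the set where no $p_{ij}$ vanishes. Its quotient by $\mathrm{SL}_2\times(\mathbb C^*)^N$ is the moduli space $M_{0,N}$. The periods of
$$\prod_i\det(v_i,x)^{-\mu_i}\,(x_1dx_2-x_2dx_1)$$
define a holomorphic map $\Phi:\tilde{\mathcal U}\to\tilde{\mathcal B}$ on the universal cover. It is $\mathrm{SL}_2$-invariant and homogeneous of degree $-\mu_i$ in $v_i$. It is equivariant for the monodromy representation of $\Pi=\pi_1(\mathcal U/\Sigma)$. We denote the image of this representation by $\Gamma\subset\mathrm U(1,n)$, and the commutator subgroup of $\Gamma$ by $\Gamma'$.

Let $\gamma_{ij}\in\Pi$ be a small loop near a general point of $v_i=v_j$ along which $p_{ij}$ turns by the angle $2\pi/c_{ij}$. The conjugates of these loops generate $\Pi$.

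**1.1 Theorem** ([DM], [Mo]; see also [Th], [Lo]). *The group $\Gamma$ is a lattice. The map $\Phi$ induces a covering $\tilde M_{0,N}\to\mathcal B^\circ$, where $\mathcal B^\circ$ is the complement of a locally finite family of hyperplanes, the mirrors.*

*For a stable pair, $\gamma_{ij}$ acts as a reflection of order $c_{ij}m_{ij}$. At a general point of $p_{ij}=0$ the map $\Phi$ extends continuously with values in $\tilde{\mathcal B}$. The induced map to $\mathcal B$ has the local form $(w_1^{1/m_{ij}},w_2,\dots,w_n)$, and $w_1=0$ goes to a mirror. Every general point of a mirror arises in this way.*

## 2. The multiplier systems

**2.1 Definition.** *An exponent system is a $\Sigma$-invariant family of real numbers $a_{ij}=a_{ji}\ge0$ $(i\ne j)$ such that $m_{ij}a_{ij}\in\mathbb Z$ for all stable pairs. It is reduced if $a_{ij}<c_{ij}$ for all pairs.*

We fix branches of $\log p_{ij}$ on $\tilde{\mathcal U}$ and put $p^a=\prod_{i<j}p_{ij}^{a_{ij}}$. This function transforms under $\Pi$ by the character
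$$\chi_a(\gamma_{ij})=\exp(2\pi\mathrm i\,a_{ij}/c_{ij}).$$

**2.2 Lemma.** *The group $\Gamma/\Gamma'$ is finite. Each of its characters pulls back to $\chi_a$ for a unique reduced exponent system $a$.*

*Proof.* Let $\chi$ be a unitary character of $\Gamma$. Its values on the $\gamma_{ij}$ determine numbers $a_{ij}\in[0,c_{ij})$. They are $\Sigma$-invariant, since equivalent pairs give conjugate loops. The orders of the reflections give $m_{ij}a_{ij}\in\mathbb Z$. So $\chi$ pulls back to $\chi_a$.

The loop that rotates $v_i$ once acts as the scalar $\exp(-2\pi\mathrm i\mu_i)$, which has finite order. Hence there are finitely many possibilities for the sums $\sum_ja_{ij}$. Since $N\ge5$, two disjoint pairs cannot both be unstable. So the unstable pairs form a star or a triangle. Numbers on the edges of such a graph are determined by their sums at the vertices. Thus the finitely generated abelian group $\Gamma/\Gamma'$ has only finitely many unitary characters. ∎

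## 3. Two congruence groups

In this section $\Sigma=1$. Let $\Lambda$ be the $\mathbb Z[\mathrm i]$-lattice with basis $b_1,\dots,b_6$ and hermitian form
$$\langle b_j,b_j\rangle=-2,\qquad\langle b_j,b_{j+1}\rangle=1+\mathrm i,\qquad\langle b_j,b_l\rangle=0\quad(|j-l|>1).$$
It has signature $(1,5)$. We denote its unitary group by $H_5$ and the principal congruence subgroups by $H_5[a]$.

Up to scalars, $\Gamma$ equals $G_3[\sqrt{-3}]$ for six weights $1/3$, see [Ma]. It equals $H_5[1+\mathrm i]$ up to scalars for eight weights $1/4$, see [MY] and [Ko]. All $m_{ij}$ are 3 in the first case and 2 in the second.

**3.1 Proposition.** *In the first case $\Gamma'=G_3[3]$. In the second case $\pm\Gamma'=H_5[2]$.*

*Proof.* The quotients $G_3[\sqrt{-3}]/G_3[3]$ and $H_5[1+\mathrm i]/H_5[2]$ are abelian. So $\Gamma'$ lies in the stated group.

The group $H_1(M_{0,N},\mathbb Z)$ is free of rank $N(N-3)/2$ and is generated by the $\gamma_{ij}$. Hence the image of $\Gamma'$ in the projective group $P\Gamma$ has index at most $3^9$, respectively $2^{20}$. The scalars in the two congruence groups are $1$ and $\pm1$. It is therefore enough to show that their projective images have at least these indices.

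In the first case this follows from $|G_3[\sqrt{-3}]/G_3[3]|=3^{10}$, see [FS, §6].

In the second case $g\mapsto(g-1)/(1+\mathrm i)$ embeds the quotient into the endomorphisms of $\Lambda/(1+\mathrm i)\Lambda=\mathbb F_2^6$. The form $\langle\cdot,\cdot\rangle/(1+\mathrm i)$ is non-degenerate on this space. The 21 vectors $b=b_j+\dots+b_l$ have norm $-2$. Their reflections $x\mapsto x+\langle b,x\rangle b$ go to the tensors $b\otimes b$, which are linearly independent. So the quotient has order at least $2^{21}$. The scalars form a subgroup of order two in it. ∎

## 4. The algebra of modular forms

For $d=(d_1,\dots,d_N)$ let $I_d$ be the space of polynomials in $v_1,\dots,v_N$ that have degree $d_i$ in $v_i$ and are invariant under $\mathrm{SL}_2\times\Sigma$. It is zero unless the $d_i$ are non-negative integers with even sum.

**4.1 Theorem.** *For every Deligne–Mostow lattice with $n\ge2$ and every $k\ge0$, the map $F\mapsto F\circ\Phi$ is an isomorphism*
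$$[\Gamma',k]\;\xrightarrow{\ \sim\ }\;\bigoplus_{a\ \mathrm{reduced}}p^a\,I_d,\qquad d_i=k\mu_i-\sum_{j\ne i}a_{ij}.$$
*It respects products. The non-zero summands are the eigenspaces of $\Gamma/\Gamma'$.*

This gives the dimension for every weight and character. If the $d_i$ are non-negative integers, the Cayley–Sylvester formula says that $\dim I_d$ is the coefficient of $q^{(d_1+\dots+d_N)/2}$ in
$$(1-q)\prod_{S}\ \prod_{l=1}^{|S|}\frac{1-q^{d_S+l}}{1-q^l}.$$
Here $S$ runs through the blocks, and $d_S$ is the value of $d$ on $S$.

In the integral case we can be more explicit. We say that an exponent system has weight $k$ if $\sum_ja_{ij}=k\mu_i$ for all $i$. We write $[ij]$ for the system with $a_{ij}=1$ and all other entries zero.

**4.2 Theorem.** *Assume $\Sigma=1$. For each exponent system $a$ of integral weight $k$ there is a form $F_a\in[\Gamma',k]$ with $F_a\circ\Phi=p^a$. These forms span $A(\Gamma')$. Defining relations are $F_0=1$ and*
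$$F_aF_b=F_{a+b},\tag{1}$$
$$F_{a+[hi]+[jl]}-F_{a+[hj]+[il]}+F_{a+[hl]+[ij]}=0\qquad(h<i<j<l).\tag{2}$$
*In (2), $a$ is any exponent system for which the terms are defined. A basis of $[\Gamma',k]$ consists of the $F_a$ of weight $k$ for which there are no indices $h<i<j<l$ with $a_{hj}\ge1$ and $a_{il}\ge1$. In this basis the algebra is defined over $\mathbb Z$.*

In the two cases of Section 3 we regard $e_{ij}=m_{ij}a_{ij}$ as the number of edges $ij$ of a graph $e$, and we write $F_e$ for $F_a$. Graphs may have multiple edges but no loops. The weight condition says that $e$ is regular. Its degree is $r=k$ for $G_3[3]$ and $r=k/2$ for $H_5[2]$. In particular $\Gamma'$ has no forms of odd weight in the second case, so $A(\Gamma')=A(H_5[2])$.

We call a 1-regular graph a *matching*. A 2-regular graph is *odd* if it contains a cycle of odd length. On six vertices there are 15 matchings and 10 odd 2-regular graphs, the pairs of triangles. By Lemma 6.1 below they generate $A(G_3[3])$, which explains the 25 generators of [FS].

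On eight vertices there are 105 matchings and 952 odd 2-regular graphs. Of the latter, $56\cdot12=672$ consist of a triangle and a pentagon, and $28\cdot10=280$ of two triangles and a double edge.

**4.3 Theorem.**

a) *The algebra $A(H_5[2])$ is minimally generated by the 105 forms of weight 2 belonging to the matchings and the 952 forms of weight 4 belonging to the odd 2-regular graphs.*

b) *Defining relations are the trinomials (2) and the binomials that equate two products of generators with the same graph. Those of weight at most 16 suffice.*

c) *There are no forms of odd weight, and*
$$\dim[H_5[2],k]=\begin{cases}1,\ 105,\ 5901,\ 129325&\text{for }k=0,2,4,6,\\[2pt] \frac{1024}{3}\bigl((k-3)^5+2(k-3)^3+39(k-3)\bigr)-17920&\text{for even }k\ge8.\end{cases}$$

d) *Every form of weight $\ge10$ is a polynomial in the 105 forms of weight 2. This fails in each of the weights 4, 6, 8. In particular the 105 forms embed the Baily–Borel compactification of $\mathcal B_5/H_5[2]$ into $P^{104}$.*

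## 5. The proof of the main results, invariants

*Proof of Theorem 4.1.* By Lemma 2.2 the space $[\Gamma',k]$ is a sum of eigenspaces. Let $F\ne0$ have the character $\chi_a$, with $a$ reduced. Then $g=(F\circ\Phi)/p^a$ is a single-valued holomorphic function on $\mathcal U$. It is invariant under $\mathrm{SL}_2\times\Sigma$ and has degree $d_i$ in $v_i$. We show that $g$ is a polynomial.

Let $ij$ be stable. By Theorem 1.1, $F\circ\Phi$ is bounded near a general point of $p_{ij}=0$. So
$$|g|\le C\,|p_{ij}|^{-a_{ij}}.\tag{3}$$
If $c_{ij}=1$, the singularity is removable because $a_{ij}<1$. If $c_{ij}=2$, then $p_{ij}g$ is holomorphic there and changes sign when $v_i$ and $v_j$ are exchanged. So it vanishes on $v_i=v_j$, and by homogeneity on $p_{ij}=0$. Again the singularity of $g$ is removable. By Hartogs' theorem, $g$ is holomorphic wherever the $p_{ij}$ of the unstable pairs do not vanish.

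Now take an unstable pair, say $12$. Near a general point of $p_{12}=0$ we use the group action to arrange
$$v_1=(1,0),\qquad v_2=(1,t),\qquad v_l=(x_l,1)\quad(l\ge3).$$
Applying $\mathrm{diag}(t^{1/2},t^{-1/2})$ and homogeneity gives
$$g(v)=t^{\nu}\,g\bigl((1,0),(1,1),(tx_3,1),\dots,(tx_N,1)\bigr),$$
where
$$\nu=\tfrac12\Bigl(d_1+d_2-\sum_{l\ge3}d_l\Bigr)=k(\mu_1+\mu_2-1)-a_{12}+\sum_{3\le j<l}a_{jl}\ \ge\ -a_{12}.$$
For $t\to0$ the argument on the right tends to a point where only the $p_{jl}$ with $j,l\ge3$ vanish. These pairs are stable, so $g$ is holomorphic at that point. Hence (3) holds for the pair $12$ too, and the singularity is removable as before. Thus $g$ is entire. Being homogeneous, it lies in $I_d$.

Conversely, let $a$ be reduced and $g\in I_d$. Let $\Phi_0$ be the $z_0$-coordinate of $\Phi$. The function $f=\Phi_0^k\,p^ag$ is $\mathrm{SL}_2$-invariant and has degree zero in each $v_i$. So it is a function on $\tilde M_{0,N}$.

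Since the ball is simply connected, $\pi_1(\mathcal B^\circ)$ is generated by small loops around the mirrors. These correspond to conjugates of $\gamma_{ij}^{c_{ij}m_{ij}}$ for stable pairs. They fix $\Phi$, and they fix $p^a$ because $m_{ij}a_{ij}\in\mathbb Z$. Hence $f$ descends to $\mathcal B^\circ$. It is bounded near the general points of the mirrors, so it extends to $\mathcal B$.

The function $F=z_0^{-k}f$ on $\tilde{\mathcal B}$ satisfies $F\circ\Phi=p^ag$. It transforms under $\Gamma$ by a character and therefore lies in $[\Gamma',k]$. ∎

*Proof of Theorem 4.2.* We use the classical description of the invariants of $N$ vectors, see [HMSV]. They are generated by the $p_{ij}$, with the defining relations
$$p_{hi}p_{jl}-p_{hj}p_{il}+p_{hl}p_{ij}=0\qquad(h<i<j<l).$$
The monomials without a factor $p_{hj}p_{il}$ form a basis over $\mathbb Z$.

Every exponent system is uniquely the sum of a reduced one and an integral one. The relations (2) do not change the reduced part. So the theorem is the classical statement, applied to each summand of Theorem 4.1. ∎

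## 6. The proof of the main results, generators and relations

We use the theorems of Petersen, Tutte, Hall and Edmonds. All four can be found in [LP].

**6.1 Lemma.** *A regular graph on six or eight vertices is a sum of matchings and odd 2-regular graphs.*

*Proof.* By Petersen's theorem a regular graph of even degree is a sum of 2-regular graphs. A 2-regular graph that is not odd is a sum of two matchings. So we only have to find a matching in a graph of odd degree $r$.

Suppose there is none. By Tutte's theorem one can remove $s$ vertices so that at least $s+2$ components of odd size remain. Each of them sends an odd number of edges to the removed vertices, and a single vertex sends $r$. There are at most $sr$ such edges. So fewer than $s$ components are single vertices. Then at least three components have three or more vertices, which is impossible. ∎

This proves generation in Theorem 4.3 a). The character of $F_e$ is given by the simple graph $e$ mod 2. The generators of each weight have different characters. For a sum of two matchings the graph $e$ mod 2 is bipartite, and for an odd 2-regular graph it is not. Hence no generator can be omitted.

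*Proof of Theorem 4.3 b).* We first connect any two decompositions of an $r$-regular graph $e$ by moves that rearrange a part of degree at most 8.

Let $r=2s$. We group the matchings in pairs and orient all cycles. A decomposition then becomes a way of writing a matrix $P$ with $P+{}^tP=e$ as a sum of $s$ permutation matrices. By [YOT], any two such decompositions of the same matrix are connected by moves involving at most three permutations. These moves have degree at most 6.

Two matrices $P$ belonging to the same $e$ are connected by reversing simple directed cycles. Let $C$ be such a cycle in $P$, with vertex set $Z$. Suppose that $P-C$ contains no permutation matrix. By Hall's theorem there are vertex sets $R,R'$ with $|R'|=|R|-1$ such that all arcs of $P-C$ starting in $R$ end in $R'$. Counting arcs gives
$$s\le|R\cap Z|-|R'\cap Z|\le|R\setminus R'|\le4.$$
So we can remove permutations from $P$, keeping $C$, until $s\le4$. Reversing $C$ in the remaining part is a move of degree at most 8.

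Now let $r$ be odd. The two decompositions contain matchings $M$ and $M'$. By the even case, all decompositions containing a fixed matching are connected. If $M+M'\le e$, some decomposition contains both, and we are done. Otherwise $M$ and $M'$ share an edge. The edges of $M'$ outside $M$ then lie in at most three members of a decomposition of $e-M$. The sum of these members and $M$ has degree at most 7 and contains $M'$. One more move finishes the argument.

It remains to treat (2). Here $[hi]+[jl]$ stands for four edges of the graph of the first term. They lie in at most four members of a decomposition. The other members form a common factor of the three terms. So (2) is a multiple of a relation of the same kind of degree at most 8. ∎

## 7. The proof of the main results, dimensions

Let $k=2r$. By Theorem 4.1 we have to add the numbers $\dim I_d$ over simple graphs $e$ on eight vertices, where $d_i=(r-\deg i)/2$. Only graphs with all degrees $\equiv r$ mod 2 and an even number of edges contribute. Let $\mathcal G$ be the set of these graphs.

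**The weights $k\le6$.** Only the values $d_i\in\{0,1\}$ contribute. If $j=0,2,4,6,8$ of the $d_i$ equal 1, then $\dim I_d=1,1,2,5,14$. For $r=1$ we get 105.

There are $3507,\ 70,\ 3$ simple 2-regular graphs on $8,\ 6,\ 4$ labelled vertices. So $r=2$ gives
$$3507+28\cdot70+70\cdot3\cdot2+14=5901.$$

For $r=3$ we count the simple graphs with $j$ prescribed vertices of degree 1 and all others of degree 3.

| $j$ | number | cases |
|---|---|---|
| 0 | $19355$ | the labelled cubic graphs |
| 2 | $70+6\cdot30+30\cdot54=1870$ | leaves joined to each other, to one vertex, or to two vertices |
| 4 | $3+72+216=291$ | two, one or no edges between leaves |
| 6 | $90+20=110$ | trivalent vertices adjacent or not |
| 8 | $105$ | the matchings |

The result is
$$19355+28\cdot1870+70\cdot291\cdot2+28\cdot110\cdot5+105\cdot14=129325.$$

**The weights $k\ge8$.** Now all $d_i\ge-1$. Define $\beta(x)$ by $\sum\beta(x)q^x=q^3/(1-q)^6$. Then $\beta(x)=0$ for $x\le2$, and
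$$120\,\beta(x)=x^5-5x^3+4x\qquad\text{for }x\ge-2.$$
Weyl's character and integration formulas for $\mathrm{SU}(2)$ give
$$\dim I_d=-\frac12\sum_{J\subset\{1,\dots,8\}}(-1)^{|J|}\beta(x_J),\qquad 2x_J=\sum_{i\notin J}(d_i+1)-\sum_{i\in J}(d_i+1).$$
Both sides vanish if some $d_i=-1$. Put $j=|J|$, and let $e(J)$ be the number of edges inside $J$. Then
$$2x_J=(4-j)(r+2)+e(J)-e(J^c).$$
Since $r\ge4$, we have $x_J\ge-2$ for $j\le3$ and $x_J\le2$ for $j\ge5$. So the terms with $j\ge5$ vanish.

A term with $j=4$ is non-zero only if $e(J)=6$ and $e(J^c)=0$, and then $\beta=1$. The parity conditions leave $2^9$ choices for the 16 edges between $J$ and $J^c$. These terms contribute $-\frac12\cdot70\cdot2^9=-17920$.

For $j\le3$ we have to average a polynomial of degree 5 over $\mathcal G$. The set $\mathcal G$ is a coset of a binary code of length 28 and dimension 20. The dual code consists of the cuts of the complete graph and their complements, so it has minimal weight 7. Hence any five edges are independent and uniformly distributed on $\mathcal G$.

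Put $y=(k-3)/4$ and $u=(4-j)y$. Then $x_J-u$ is a sum of $\ell$ terms $\pm\frac14$, where $\ell=28,21,16,13$ for $j=0,1,2,3$. Its second and fourth moments are $\ell/16$ and $(3\ell^2-2\ell)/256$, and its moments of order 1, 3, 5 vanish. So the mean of $120\beta(x_J)$ is
$$u^5+\Bigl(\frac{5\ell}8-5\Bigr)u^3+\frac{15\ell^2-250\ell+1024}{256}\,u.$$
Adding these with the coefficients $1,-8,28,-56$ gives $-\bigl(80y^5+10y^3+\frac{195}{16}y\bigr)$. We multiply by $-2^{20}/240$ and add $-17920$. This is the formula of Theorem 4.3 c). ∎

For six vertices and edge multiplicities $0,1,2$, the same computation gives $\frac{729}2(k-1)(k-2)(k-3)+810$. This is the polynomial found in [FS].

## 8. The proof of the main results, the forms of weight two

Let $e$ be $r$-regular on eight vertices. The *excess* of a set $T$ of three vertices is $\varepsilon(T)=e(T)-r$. We call $T$ *bad* if $\varepsilon(T)>0$, and we call $e$ *good* if it has no bad triple.

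**8.1 Lemma.** *The graph $e$ is a sum of matchings if and only if it is good.*

*Proof.* A matching has at most one edge in a triple, so the condition is necessary.

Exactly $r-2\varepsilon(T)$ edges leave $T$. So in a good graph at least $r$ edges leave every set of odd size. By Edmonds' theorem $e/r$ is a convex combination of matchings. Let $M$ be one that occurs. It has an edge in every triple of excess zero. Hence $e-M$ is good, and we use induction. ∎

Suppose that all multiple edges of $e$ lie in one bad triple. Then $e$ is the only $r$-regular graph in its class mod 2, since a graph on three vertices is determined by its degrees. So $F_e$ is not a polynomial in the forms of weight 2. There are such graphs for $r=2,3,4$:

- For $r=2$, take a triangle and a pentagon.
- For $r=3$, take a triangle with one edge doubled and a $K_4$ with one edge subdivided, and join the two vertices of degree 2.
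- For $r=4$, take a doubled triangle and a $K_5$.

The following proposition therefore completes the proof of Theorem 4.3.

**8.2 Proposition.** *For $r\ge5$ every $F_e$ is a linear combination of forms belonging to good graphs.*

*Proof.* Let $T=\{a,b,t\}$ have maximal excess $\varepsilon>0$, and let $U$ be its complement. We write $e(\cdot,\cdot)$ for the number of edges between two sets, and we omit braces. Counting degrees gives, for distinct $c,x\in U$,
$$e(U)=2r+\varepsilon,\qquad e_{ab}=\varepsilon+e(t,U),\tag{4}$$
$$\varepsilon(act)=-\varepsilon-e(at,U-c),\qquad \varepsilon(acx)=\varepsilon(U-cx)-\varepsilon-e(bt,cx).\tag{5}$$
These identities hold for any triple $T$, with $\varepsilon=\varepsilon(T)$. So the excesses of two different triples add up to at most 0 if they share two vertices. They add up to at most the maximal excess if they share one.

Suppose that $ab\subset T$ and $cd\subset U$ are multiple edges. Relation (2) expresses $F_e$ through two new graphs. In them two copies each of $ab,cd$ are replaced by two copies each of $ac,bd$, or of $ad,bc$. The excess of $T$ drops by 2.

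An excess can rise only for a triple consisting of one of $a,b$, one of $c,d$, and a vertex $x\notin\{a,b,c,d\}$. Up to these symmetries the triple is $acx$. By (5) its new excess is
$$2-\varepsilon-e(at,U-c)\qquad\text{if }x=t,\tag{A}$$
$$2-\varepsilon+\varepsilon(U-cx)-e(bt,cx)\qquad\text{if }x\in U.\tag{B}$$
We now choose the two edges.

*Case 1: $\varepsilon\ge2$.* By (4) the edge $ab$ is multiple. The set $U$ contains a multiple edge because $e(U)>10$. If $U$ contains no bad triple, then (A) and (B) are at most 0 for any choice.

If $U$ contains a bad triple $T'$, we choose a multiple edge $cd$ in $T'$. The triple $U-cx$ meets $T'$ and differs from it, so its excess is at most $\varepsilon-1$. Then (A) and (B) are at most 1.

Either way $\sum_S\max(\varepsilon(S)-1,0)$, taken over all triples, decreases. By induction we may assume $\varepsilon=1$. Then the bad triples are pairwise disjoint, and $r-2$ edges leave each of them. We show that the two edges can be chosen so that both new graphs are good.

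*Case 2: there are two bad triples $T,T'$.* Choose $t\in T$ and $t'\in T'$, each on an edge that leaves its triple. If some edge joins $T$ to $T'$, we take its endpoints. By (4) the opposite edges $ab$ and $cd$ are multiple. The exchange lowers both excesses to $-1$.

The vertex $t$ has a neighbour in $U-cd$, so (A) is at most 0. The case $x=t'$ is symmetric. For the two remaining $x$, the triple $U-cx$ shares two vertices with $T'$. Its excess is at most $-1$, so (B) is at most 0.

*Case 3: $T$ is the only bad triple.* Choose $t$ with a neighbour in $U$. Then $ab$ is multiple. Call a pair $cx\subset U$ *critical* if $\varepsilon(U-cx)=0$ and $t$ is joined to neither $c$ nor $x$. The number (B) can be positive only for a critical pair.

Put $o_c=e(c,T)$. By (4), the condition $\varepsilon(U-cx)=0$ means
$$e_{cx}+o_c+o_x=r-1.$$
At most $r-3$ of the edges leaving $T$ avoid $t$. Hence a critical pair is a multiple edge. Two critical pairs $cd,cx$ cannot share a vertex, since otherwise
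$$2r-2=(e_{cd}+e_{cx}+o_c)+(o_c+o_d+o_x)\le r+(r-3).$$
If a critical pair exists, we take it as $cd$. Then (B) is at most 0. So is (A), because $t$ has a neighbour in $U-cd$.

If there is no critical pair, (B) is always at most 0. Let $z\in U$ be a neighbour of $t$. The four vertices of $U-z$ carry $r+1+o_z\ge7$ edges. So there is a multiple edge $cd$ in $U-z$, and for it (A) is at most 0. ∎

## 9. The congruence group of level three on the 4-ball

In this section $\Gamma=G_4[\sqrt{-3}]$, and $X$ and $Y$ are the Baily–Borel compactifications for $\Gamma$ and $G_4[3]$. Let $V=\mathbb F_3^5$ be the reduction of $\mathcal E^{1,4}$ mod $\sqrt{-3}$, with the induced form $(\cdot,\cdot)$. A mirror is now the orthogonal complement of a lattice vector $b$ of norm $-1$. We need the following known facts.

- The group $\Gamma$ is generated by the triflections in the mirrors. Mirrors that meet in the ball are orthogonal. The 40 cusps of $X$ correspond to the isotropic points $c\in P(V)$. See [ACT] and [AF, §§2–3].
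- The 40 Coble covariants are forms of weight 3 for $\Gamma$, and they embed $X$ as a variety of degree 27. The one labelled by $c$ vanishes exactly on the mirrors with $(b,c)=0$ in $V$, with multiplicity 3 on the ball. See [AF], [CG], [CGL] and [MT2].

Let $\theta_c$ be a cube root of the covariant labelled by $c$. These roots occur in [MT2] as theta constants.

**9.1 Theorem.** *The forty $\theta_c$ lie in $[G_4[3],1]$ and embed $Y$ into $P^{39}$. Hence they generate $A(G_4[3])$ in all sufficiently large weights. The algebra is generated by its elements of weight at most 10, and*
$$\dim[G_4[3],k]=3^{13}\binom{k-1}{4}+107163\qquad(k\ge6).$$

*Proof.* The map $g\mapsto(g-1)/\sqrt{-3}$ embeds $\Gamma/G_4[3]$ into $V\otimes V$. Up to a fixed sign it sends the triflection along $b$ to $b\otimes b$. In the standard basis, the vectors $b=e_i$ and $b=e_0\pm e_i\pm e_j$ with $i,j\ge1$ already give all symmetric tensors. So the quotient has order $3^{15}$, and its characters are the quadratic forms on $V$. The zeros of $\theta_c$ show that its character is
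$$Q_c(x)=-(x,x)-(x,c)^2.$$
In particular $\theta_c\in[G_4[3],1]$.

For $p\in Y$ let $R_p\subset\Gamma/G_4[3]$ be generated by the triflections in the mirrors through $p$. We claim:

$(*)$ *The $Q_c$ with $\theta_c(p)\ne0$ span the annihilator of $R_p$.*

This implies injectivity. Two points with the same image lie over the same point of $X$, so they are $p$ and $gp$. After multiplying $g$ by a scalar, all characters in $(*)$ are trivial on $g$. Then $g\in R_p$ and $gp=p$. The same argument shows that the stabilizer of $p$ is generated by $R_p$ and the scalars.

*Interior points.* Let $p$ lie on $j$ mirrors. By Witt's theorem we may assume that their vectors reduce to $e_1,\dots,e_j$. The 16 isotropic vectors $c=(1,s_1,\dots,s_4)$ with $s_i=\pm1$ are orthogonal to none of $e_1,\dots,e_4$. They give
$$Q_c=x_0^2-\sum s_ix_0x_i+\sum_{i<l}s_is_lx_ix_l.$$
These span all monomials except $x_1^2,\dots,x_4^2$. The vector $(0,0,1,1,1)$ and its analogues are orthogonal to exactly one of $e_1,\dots,e_4$. This proves $(*)$.

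Take local coordinates $w_i$ at $p$ such that $w_1^3,\dots,w_j^3,w_{j+1},\dots,w_4$ are coordinates on $X$. The latter are functions of the quotients of the $\theta_c^3$. For each $i\le j$ some $\theta_c$ equals $w_i$ times a unit. So the map is an immersion at $p$.

*Cusps.* We write the hermitian form as $\bar x_0y_4+\bar x_4y_0-\sum_{i=1}^3\bar x_iy_i$ and take the cusp $e_0$. In the coordinates $(\tau,w_1,w_2,w_3,1)$ the mirrors through it are given by $w_i\in\mathcal E$. Their vectors reduce to $e_i+le_0$ with $l\in\mathbb F_3$.

The 12 isotropic points $c=(l,s_1,s_2,s_3,0)$ with $s_i=\pm1$ are orthogonal to none of these vectors. They give
$$Q_c=x_0x_4-l^2x_4^2-lx_4\sum s_ix_i+\sum_{i<j}s_is_jx_ix_j.$$
These span all monomials except $x_0^2$, $x_0x_i$ and $x_i^2$ for $1\le i\le3$. This proves $(*)$, with $|R_p|=3^7$. So $Y$ has $40\cdot3^{15}/3^8=87480$ cusps.

The stabilizer of the cusp in $G_4[3]$ consists of the maps
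$$(\tau,w)\mapsto(\tau+\bar\lambda\cdot w+z,\ w+\lambda),\qquad\lambda\in3\mathcal E^3,\quad z\in3\mathcal E,\quad z+\bar z=|\lambda|^2.$$
Its centre is generated by $z=3\sqrt{-3}$. The commutator of two basis vectors of $3\mathcal E$ is $\pm9\sqrt{-3}$. So the toroidal boundary component is $E^3$ with $E=\mathbb C/3\mathcal E$, and its conormal bundle $\mathcal N$ is a product of three bundles of degree 3. The completed local ring of $Y$ is $\prod_jH^0(E^3,\mathcal N^j)$. It is generated by the 27-dimensional part with $j=1$.

For the 27 isotropic points $c=(*,l_1,l_2,l_3,1)$, the zeros of $\theta_c$ near the cusp are $w_i\equiv l_i$ mod $\sqrt{-3}$. They cut out three points on each factor $E$. So the leading Fourier–Jacobi coefficient of $\theta_c$ lies in $H^0(\mathcal N)$. These 27 coefficients have different characters under $R_p$, hence they form a basis. Thus the map is an immersion at the cusp, and it is a closed embedding.

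*Dimensions.* Let $\tilde Y$ be the smooth toroidal compactification, $D$ its boundary and $L$ the bundle of weight one. The covering $Y\to X$ has degree $3^{14}$, so
$$L^4=3^{14}\cdot27/3^4=3^{13},\qquad D^4=-87480\cdot162,\qquad K_{\tilde Y}=5L-D.$$
For $k\ge6$ the bundle $kL-D$ has no higher cohomology, by the Kawamata–Viehweg theorem. The Chern classes of $L$ and of $T(-\log D)$ restrict to zero on $D$. The Riemann–Roch theorem and proportionality [Mu] therefore give
$$h^0(kL-D)=\int e^{kL}\,\mathrm{td}\bigl(T(-\log D)\bigr)\frac{D}{e^D-1}=3^{13}\binom{k-1}4-\frac{D^4}{720}.$$
The last term adds $19683$. Since $H^1$ vanishes, the values at the cusps are arbitrary, which adds $87480$. This is the stated formula.

By the Grauert–Riemenschneider theorem the vanishing descends to $Y$, so $H^i(Y,L^k)=0$ for $i>0$ and $k\ge6$. The bundle $L$ is ample and globally generated on $Y$. The Castelnuovo–Mumford lemma now shows that, for $k\ge10$, the forms of weight $k+1$ are sums of products of forms of weights 1 and $k$. ∎

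*Final Remark.* We do not claim that the bounds 16 in Theorem 4.3 b) and 10 in Theorem 9.1 are optimal. For $G_4[3]$ we have given neither a presentation nor the dimensions in weights below 6. For $\Sigma\ne1$, Theorem 4.1 reduces the search for generators to the classical problem for binary forms, which we have not treated.
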